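# A Müntz theorem on cylinders: biorthogonal families and minimal control times under sharp hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammar Khodja, Benabdallah, González-Burgos, Morancey and de Teresa constructed biorthogonal families to $e^{-(\mu_m+\lambda_k)t}\psi_m(x')v_k$ on $(0,T)\times\omega$, assuming real exponents, a weak gap condition and three power-growth conditions. We show that two conditions suffice: $\sum 1/\operatorname{Re}\lambda_k<\infty$ and $\int^\infty\Phi(r)r^{-2}dr<\infty$, where $e^{\Phi(r)}$ is the constant in the transverse spectral inequality. Both conditions are sharp. We also allow complex exponents, Jordan chains, non-tensorized spectra and measurable space-time sets. As a consequence, localizing the control in the transverse variable does not change the minimal null control time.

## 1. Introduction

### Previous results

Let $(\psi_m)$ be an orthonormal basis of $L^2(\Omega_1)$, let $\omega\subset\Omega_1$ be open, let $\mu_m>0$, and let $v_k$ be nonzero vectors of a Hilbert space $U$. Null controllability on a cylinder $\Omega_1\times(0,\pi)$ leads to the family
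$$e^{-(\mu_m+\lambda_k)t}\psi_m(x')v_k .\tag{1}$$
The main theorem of [1] makes three assumptions.

- **(A1)** $\#\{m:\mu_m\le r\}\le\kappa_1r^{\theta_1}$.
- **(A2)** The $\lambda_k$ are distinct and positive, and each interval of length $h$ contains at most $\kappa(1+h^\theta)$ of them, with $0<\theta<1$. In particular, clusters have bounded size (the weak gap condition).
- **(A3)** With $\Phi(r)=\beta r^\vartheta$ and $0<\vartheta<1$,
$$\|f\|_{L^2(\Omega_1)}\le e^{\Phi(r)}\|f\|_{L^2(\omega)}\quad\text{for } f\in\operatorname{span}\{\psi_m:\mu_m\le r\}.\tag{2}$$

It concludes that (1) has a biorthogonal family in $L^2((0,T)\times\omega;U)$ with
$$\|Q_{m,k}\|^2\le C\exp\!\big(CT^{-\gamma/(1-\gamma)}+C(\mu_m+\lambda_k)^\gamma\big)\,\mathsf m_k,\qquad\gamma=\max(\theta,\vartheta).\tag{3}$$
Here $\mathsf m_k$ is the diagonal entry, corresponding to $\lambda_k$, of the inverse of an explicit matrix attached to the cluster of $\lambda_k$. To my knowledge this remains the best result on such families.

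The following results concern neighbouring problems.

- The transfer of null controllability to cylinders in [4] requires the one-dimensional system to be controllable in every time, at cost $e^{C/T}$. Controls acting on several faces are studied in [8]; we do not treat them.
- Without a transverse variable, Borwein and Erdélyi [5] proved a Remez inequality on measurable sets for distinct real exponents with $\sum1/\lambda_k<\infty$. The interval case goes back to Schwartz [17].
- With one exponent per transverse mode, one is in the Lebeau–Robbiano setting [14, 15]. Refined criteria appear in [10] and [20, §4.1], and measurable sets are treated in [3]. No novelty is claimed for sufficiency in this special case.
- Chen and Le Balc'h [9] treat measurable sets for constant-coefficient systems. There each mode carries a bounded number of exponents, and there is no positive minimal time.

### What is new

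1. We delete (A1), replace (A2) by $\sum1/\operatorname{Re}\lambda_k<\infty$, and replace (A3) by $\int^\infty\Phi(r)r^{-2}dr<\infty$ (Corollary 3). Both remaining conditions are sharp (Theorem 6).
2. The exponents may be complex, with no gap or sector condition and with unbounded multiplicities. They need not have the form $\mu_m+\lambda_k$ (Theorem 2).
3. The biorthogonal functions are bounded in time and can be supported in measurable sets. For the transverse Laplacian, any space-time set of positive measure is allowed.
4. The bounds are explicit and contain (3). The dependence on $T$ in the underlying inequality is optimal, up to absolute constants, for every real Müntz sequence.
5. Minimal control times transfer to cylinders even when no formula for them is known (Theorem 4 and Corollary 5).

From [1] we take the idea of comparing the output on $\omega$ with the output on $\Omega_1$, rather than with the state. The frequency iteration is of Lebeau–Robbiano type. Using the Turán–Nazarov and Minkowski inequalities mode by mode also appears in [9].

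The new step concerns high frequencies. Without a gap, truncation of an exponential sum admits no useful bound. We replace truncation by the *distance* to the low-frequency sums, and show that this distance dissipates regardless of gaps (Lemma 8).

## 2. Statements

### The restriction inequality

For a multiset $\Lambda$ in the right half-plane and a complex Hilbert space $X$, let $\mathcal E(\Lambda;X)$ be the span of the functions $t^je^{-\lambda t}v$, where $v\in X$, $\lambda\in\Lambda$, and $j$ is less than the multiplicity of $\lambda$. Write $\mathcal E(\Lambda)=\mathcal E(\Lambda;\mathbb C)$ and
$$\|f\|_a=\|f\|_{L^2(a,\infty)}.$$

Let $H=\bigoplus_mH_m$ be a countable orthogonal sum. For each $m$, let $\Lambda_m$ be a multiset in $\{\operatorname{Re}z\ge1\}$. The bound $1$ is only a normalization, since one can multiply all functions by $e^{-ct}$. Put $\Lambda_m(r)=\{\lambda\in\Lambda_m:\operatorname{Re}\lambda\le r\}$ and define the algebraic sums
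$$\mathcal E=\sum_m\mathcal E(\Lambda_m;H_m),\qquad \mathcal E_r=\sum_m\mathcal E(\Lambda_m(r);H_m),\qquad H(r)=\sum_{\Lambda_m(r)\neq\emptyset}H_m.$$

Let $E\subset(0,\infty)$ have positive measure. For $t\in E$, let $\mathcal O_t$ be a seminorm on $H$ with $\mathcal O_t(f)\le\|f\|$, measurable in $t$ for each $f$. Our hypotheses involve one nondecreasing function $N:[1,\infty)\to[1,\infty)$.

- **(H1)** $\#\Lambda_m(r)\le N(r)$ for all $m$ and $r\ge1$, counting multiplicity.
- **(H2)** $\|f\|\le e^{N(r)}\mathcal O_t(f)$ for all $r\ge1$, $f\in H(r)$ and $t\in E$.
- **(H3)** $\int_1^\infty N(r)r^{-2}\,dr<\infty$.

For $R\ge1$ set
$$W(R)=\int_1^\infty N(r)\min\Big(\frac1r,\frac R{r^2}\Big)dr.$$
The function $W$ is continuous, nondecreasing and at least $1$. The ratio $W(R)/R$ is nonincreasing and tends to $0$, by dominated convergence. For $s>0$, let $R(s)$ be the least $R\ge1$ with $W(R)\le sR$, and put $W^\sharp(s)=W(R(s))$. If $N(r)\le Cr^\gamma$ with $0<\gamma<1$, then
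$$W(R)\le C'R^\gamma,\qquad W^\sharp(s)\le C'\big(1+s^{-\gamma/(1-\gamma)}\big).\tag{4}$$

**Theorem 1.** *There is an absolute constant $c_*\ge e^9$ with the following property. Assume (H1)–(H3) and $E\subset(0,T)$. Put*
$$\alpha=\log\frac{c_*T}{|E|},\qquad K(T,|E|)=\exp\Big(6\alpha\,W^\sharp\Big(\frac{|E|}{70\alpha}\Big)\Big).$$
*Then every $P\in\mathcal E$ satisfies*
$$\|P\|_{L^2(T,\infty;H)}\le K(T,|E|)\int_E\mathcal O_t(P(t))\,dt.\tag{5}$$

### Biorthogonal families

Let $\Omega_1$ be a bounded domain or a compact manifold, with its measure normalized to $1$. Let $(\psi_m)$ be an orthonormal system in $L^2(\Omega_1)$, and let $U$ be a separable Hilbert space. Let $D\subset E\times\Omega_1$ be measurable, with slices $D_t$. Fix $q\in\{1,2\}$ and assume:

- **(S)** $\|f\|_{L^2(\Omega_1)}\le e^{N(r)}\|f\|_{L^q(D_t)}$ for all $t\in E$, $r\ge1$ and $f\in\operatorname{span}\{\psi_m:\Lambda_m(r)\ne\emptyset\}$.

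If $q=1$, let $Y=L^\infty(D;U)$. If $q=2$, let $Y$ consist of the elements of $L^\infty(E;L^2(\Omega_1;U))$ that vanish outside $D$. Consider
$$F_{m,k}(t,x')=f_{m,k}(t)\psi_m(x'),\qquad f_{m,k}(t)=e^{-\lambda_{m,k}t}v_{m,k}(t)\in\mathcal E(\Lambda_m;U),$$
where the $v_{m,k}$ are $U$-valued polynomials. For each pair $(m,\lambda)$, assume that the $v_{m,k}$ with $\lambda_{m,k}=\lambda$ form a finite, linearly independent family.

Let $\rho_{m,k}(a)$ be the distance in $L^2(a,\infty;U)$ from $f_{m,k}$ to $\operatorname{span}\{f_{m,l}:l\ne k\}$. This quantity does not involve the transverse variable. If all the $v_{m,l}$ are constant, translation gives
$$\rho_{m,k}(a)=e^{-a\operatorname{Re}\lambda_{m,k}}\rho_{m,k}(0).\tag{6}$$

**Theorem 2.** *Assume (H1), (H3) and (S). Then $\rho_{m,k}(a)>0$ for all $a\geq0$, and the following hold.*

*(a) Suppose that $E_\tau=E\cap(0,\tau)$ has positive measure. There are $Q_{m,k}\in Y$, vanishing for $t>\tau$, such that*
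$$\int_D\langle F_{n,l},Q_{m,k}\rangle_U=\delta_{mn}\delta_{kl},\qquad\|Q_{m,k}\|_Y\le\frac{K(\tau,|E_\tau|)}{\rho_{m,k}(\tau)}.$$

*(b) Suppose that $E=(0,T)$ and the $v_{m,k}$ are constant. There is a biorthogonal family such that, with an absolute constant $C$,*
$$\|Q_{m,k}\|_Y+\|Q_{m,k}\|_{L^2}\le\frac{\exp\big(CW^\sharp(T/C)+CW(\operatorname{Re}\lambda_{m,k})\big)}{\rho_{m,k}(0)}.$$
*Every biorthogonal family satisfies $\|Q_{m,k}\|_{L^2}\ge1/\rho_{m,k}(0)$.*

For fixed $T$, the upper and lower bounds in (b) differ by a factor $e^{o(\operatorname{Re}\lambda_{m,k})}$.

**Corollary 3.** *Let $\mu_m\ge0$ and $v_k\ne0$, and let the $\lambda_k$ be distinct complex numbers with positive real parts. Suppose that (2) holds with a nondecreasing $\Phi\ge0$, and that*
$$\sum_k\frac1{\operatorname{Re}\lambda_k}<\infty,\qquad\int_1^\infty\frac{\Phi(r)}{r^2}\,dr<\infty.$$
*Then (1) has a biorthogonal family in $L^\infty(E;L^2(\omega;U))$ for every $E\subset(0,T)$ of positive measure.*

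*Under (A2) and (A3), without (A1), estimate (3) holds both in $L^2((0,T)\times\omega;U)$ and in $L^\infty(0,T;L^2(\omega;U))$.*

For example, the corollary allows $\lambda_k=k\log^2(k+1)$, the spectrum $\{k^2+je^{-k}:k\ge1,\ 0\le j\le\sqrt k\}$, and $\Phi(r)=Cr/\log^2(e+r)$. None of these is covered by [1].

### Minimal control times

Let $S(t)=\bigoplus e^{-tA_m}$ be a $C_0$-semigroup on a Hilbert space $X=\bigoplus X_m$, with generator $-A$. Let $\mathcal C:\operatorname{dom}A\to L^2(\Omega_1;U)$ be an admissible observation operator with $\mathcal Cz=\psi_m\,\mathcal C_mz$ for $z\in\operatorname{dom}A_m$.

Assume that the generalized eigenvectors of each $A_m$ span a dense subspace of $X_m$. Fix $c\ge0$. Let $\Lambda_m$ consist of the eigenvalues of $A_m+c$, each repeated according to the length of its longest Jordan chain.

The solution of the control system $y'+A^*y=\mathcal C^*u$ is defined by
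$$\langle y(T),z\rangle=\langle y_0,S(T)z\rangle+\int_0^T\langle u(t),\mathcal CS(T-t)z\rangle\,dt.\tag{7}$$
Let $T_*\in[0,\infty]$ be the infimum of the times $T$ at which it is null controllable with *unrestricted* controls $u\in L^2((0,T)\times\Omega_1;U)$.

**Theorem 4.** *Assume (H1), (H3), (S) and $E\subset(0,T)$. Put $T_E=\operatorname{ess\,sup}E$.*

*(a) If $T_E>T_*$, every $y_0$ can be steered to $y(T)=0$ by a control $u\in Y$ with $\|u\|_Y\le C\|y_0\|$.*

*(b) If $T_E<T_*$, some $y_0$ cannot be steered to $y(T)=0$ by any $u\in L^2(D;U)$.*

*(c) If $X_m=X_0$, $A_m=\mu_m+A_0$ with $\mu_m\ge0$, and $\mathcal C_m=\mathcal C_0$, then $T_*$ is the minimal time of the system defined by $(A_0,\mathcal C_0)$.*

We make no claim in the critical case $T_E=T_*$.

As an application, let $\Omega_1$ be a bounded $C^2$ domain and consider
$$\partial_ty-\Sigma\Delta y+V(x)y=0\quad\text{in }\Omega_1\times(0,\pi),\tag{8}$$
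with Dirichlet conditions. Here $\Sigma$ is a positive diagonal $n\times n$ matrix and $V\in L^\infty(0,\pi;\mathbb C^{n\times n})$ is arbitrary. Add one of the following controls:

- a source $b(x)u(t,x',x)$, with $b$ a bounded $n\times n'$ matrix function, $U=L^2(0,\pi)^{n'}$ and $y_0\in L^2$;
- a source $\delta_{x_0}(x)\,b\,u(t,x')$, with $b$ a constant matrix, $U=\mathbb C^{n'}$ and $y_0\in L^2$;
- boundary data $b\,u(t,x')$ on $\Omega_1\times\{0\}$, with $U=\mathbb C^{n'}$ and $y_0\in H^{-1}$.

**Corollary 5.** *Let $D\subset(0,T)\times\Omega_1$ be any set of positive measure, and put $T_D=\operatorname{ess\,sup}\{t:|D_t|>0\}$.*

*If $T_D>T_*$, then (8) is null controllable at time $T$ with controls in $L^\infty(D;U)$. If $T_D<T_*$, it is not null controllable with controls in $L^2(D;U)$. If $\Sigma=I$, then $T_*$ is the minimal time of the corresponding system on $(0,\pi)$.*

In particular, the one-dimensional minimal times of the cascade systems in [2, 7], which have Jordan blocks, are also the minimal times on cylinders.

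### Sharpness

**Theorem 6.** *Let $U=\mathbb C$.*

*(a) (Müntz.) If the $\lambda_k\ge1$ are real and distinct and $\sum1/\lambda_k=\infty$, then (1) has no biorthogonal family in $L^2((0,T)\times\Omega_1)$.*

*(b) Let $\Phi\ge0$ be any nondecreasing function with $\int_1^\infty\Phi(r)r^{-2}dr=\infty$. There exist numbers $\mu_m$ and an orthonormal system $(\psi_m)$ in $L^2(0,1)$ satisfying (A1), and (2) with $\omega=(0,\frac12)$, such that $(e^{-\mu_mt}\psi_m)$ has no biorthogonal family in $L^2((0,T)\times\omega)$ for any $T$.*

*(c) Define $\mu_m>0$ by $\mu_m/\log(e+\mu_m)=m$, and let $0<a<\pi$. The sine basis of $L^2(0,\pi)$ satisfies (2) with $\omega=(0,a)$ and $\Phi(r)=Cr/\log(e+r)$. Nevertheless, $(e^{-\mu_mt}\sin mx')$ has no biorthogonal family in $L^2((0,T)\times\omega)$ for any $T$.*

*(d) Let $\Lambda=\{1=\lambda_1\le\lambda_2\le\cdots\}$ satisfy $\sum1/\lambda_k<\infty$, and let $N$ be its counting function. Take $H=\mathbb C$, $\mathcal O_t=|\cdot|$ and $E=(0,T)$ with $T\le\frac14$. The best constant in (5) satisfies, with $C$ absolute,*
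$$\tfrac14W^\sharp(4T)-C_\Lambda\le\log K_{\rm opt}(T)\le CW^\sharp(T/C).$$

## 3. Proof of Theorem 1

We use the Turán–Nazarov inequality [16]. There is an absolute constant $c_0\ge1$ such that, if $p(t)=\sum_{k=1}^nc_ke^{-\lambda_kt}$, $I$ is an interval and $Z\subset I$ has positive measure, then
$$\sup_I|p|\le e^{|I|\max|\operatorname{Re}\lambda_k|}\Big(\frac{c_0|I|}{|Z|}\Big)^{n-1}\sup_Z|p|.\tag{9}$$
It extends to multiple exponents, with $n$ counting multiplicity, by approximating $t^j$ with $((1-e^{-\varepsilon t})/\varepsilon)^j$. We take $c_*=28e^6c_0$, so that $\alpha\ge9$.

**Lemma 7.** *Let $\Gamma$ be a finite multiset in $\{\operatorname{Re}z>0\}$, let $p\in\mathcal E(\Gamma)$, and let $s>0$. Then*
$$\|p\|_0\le\prod_{\lambda\in\Gamma}\Big(1+\frac{2s}{\operatorname{Re}\lambda}\Big)\,\|e^{-st}p\|_0.$$

*Proof.* Let $\hat p$ be the Laplace transform of $p$, and put
$$\varphi(z)=\hat p(z)\prod_{\lambda\in\Gamma}\frac{z+\lambda}{2s+\bar\lambda-z}.$$
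This rational function vanishes at infinity and has no poles in $\{\operatorname{Re}z\le s\}$. It therefore belongs to the Hardy space $H^2$ of that half-plane, and
$$\int_{\mathbb R}|\varphi(iy)|^2dy\le\int_{\mathbb R}|\varphi(s+iy)|^2dy.$$
On the line $\operatorname{Re}z=s$ we have $|\varphi|=|\hat p|$. On the imaginary axis,
$$|\hat p(iy)|=|\varphi(iy)|\prod_{\lambda\in\Gamma}\frac{|2s+\lambda+iy|}{|\lambda+iy|}\le|\varphi(iy)|\prod_{\lambda\in\Gamma}\Big(1+\frac{2s}{\operatorname{Re}\lambda}\Big).$$
Plancherel's theorem gives the result. ∎

Fix $P\in\mathcal E$ and put
$$J=\int_E\mathcal O_t(P(t))\,dt,\qquad d(r,a)=\inf_{P'\in\mathcal E_r}\|P-P'\|_a.$$
Choose orthonormal bases of the $H_m$ in which $P$ has finitely many nonzero scalar coordinates. Squared norms, and squared distances to $\mathcal E_r$, are sums over coordinates. The infimum is attained by the coordinatewise orthogonal projection.

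**Lemma 8 (dissipation).** *For $1\le r\le r'$ and $a,h\ge0$,*
$$d(r,a+h)\le3^{N(r')}e^{-rh/2}\|P\|_a+d(r',a).$$

*Proof.* **Step 1: decay.** Suppose that a scalar sum $g$ has at most $n$ exponents, counted with multiplicity, all of real part at least $r$. Lemma 7, applied to $e^{rt/2}g(a+t)$ with $s=r/2$, gives $\|e^{rt/2}g(a+t)\|_0\le3^n\|g\|_a$. Hence
$$\|g\|_{a+h}\le3^ne^{-rh/2}\|g\|_a.\tag{10}$$

**Step 2: a formula for the distance.** We use a standard operator from the theory of model spaces. For a finite multiset $\Gamma$, let $\mathcal B=\prod_{\lambda\in\Gamma}\mathcal B_\lambda$, where
$$\mathcal B_\lambda f(t)=f(t)-2\operatorname{Re}\lambda\int_0^\infty e^{-\bar\lambda s}f(t+s)\,ds.$$
The adjoint of $\mathcal B_\lambda$ in $L^2(0,\infty)$ multiplies Laplace transforms by $(z-\bar\lambda)/(z+\lambda)$, which has modulus one on the imaginary axis. Thus $\mathcal B^*$ is an isometry. Its range consists of the functions whose Laplace transforms vanish on $\bar\Gamma$, with multiplicity, so it equals $\mathcal E(\Gamma)^\perp$.

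It follows that $\mathcal B^*\mathcal B$ is the orthogonal projection onto $\mathcal E(\Gamma)^\perp$. Since $\mathcal B$ commutes with left translations,
$$\|\mathcal Bf\|_a=\operatorname{dist}_{L^2(a,\infty)}(f,\mathcal E(\Gamma))\qquad\text{for every }a\ge0.\tag{11}$$

**Step 3: conclusion.** Let $p\in\mathcal E(\Lambda_m(r'))$ and $\Gamma=\Lambda_m(r)$. The operator $\mathcal B$ annihilates $\mathcal E(\Gamma)$. It preserves the finite-dimensional, translation-invariant space $\mathcal E(\Lambda_m(r')\setminus\Gamma)$. So (10) applies to $\mathcal Bp$, and (11) yields
$$\operatorname{dist}_{L^2(a+h,\infty)}(p,\mathcal E(\Gamma))=\|\mathcal Bp\|_{a+h}\le3^{N(r')}e^{-rh/2}\|\mathcal Bp\|_a\le3^{N(r')}e^{-rh/2}\|p\|_a.$$
Apply this to the coordinates of the projection $P'$ of $P$ onto $\mathcal E_{r'}$ in $L^2(a,\infty;H)$. Since $\|P'\|_a\le\|P\|_a$ and $\|P-P'\|_{a+h}\le d(r',a)$, the lemma follows. ∎

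Define
$$\delta=\frac{|E|}{2T},\qquad\Psi(r)=\int_1^{er}\frac{N(s)}s\,ds.$$
Then $e^\alpha=14e^6c_0/\delta$. Since $N$ is nondecreasing and at least $1$,
$$\Psi(r)\ge N(r)+\log r,\qquad\sum_{\lambda\in\Lambda_m(r)}\log\frac r{\operatorname{Re}\lambda}=\int_1^r\frac{\#\Lambda_m(s)}s\,ds\le\Psi(r).\tag{12}$$

**Lemma 9 (low frequencies).** *Let $r\ge1$, $a\geq0$ and $\ell=\Psi(r)/r$. If $Z=E\cap(a,a+\ell)$ has measure at least $\delta\ell$, then*
$$\|P\|_a\le e^{\alpha\Psi(r)}\big(J+d(r,a)\big).$$

*Proof.* Translate time so that $a=0$, and write $\Psi=\Psi(r)$. Let $p\in\mathcal E(\Lambda_m(r))$ be nonzero, and let $n=\#\Lambda_m(r)\le\Psi$.

By Chebyshev's inequality, $|p|\le\frac2{\delta\ell}\int_Z|p|$ on a subset of $Z$ of measure at least $\delta\ell/2$. For $t\geq0$, apply (9) to this subset and $I=[0,t+\ell]$:
$$|p(t)|\le e^{r(t+\ell)}\Big(\frac{2c_0(1+t/\ell)}\delta\Big)^{n-1}\frac2{\delta\ell}\int_Z|p|\le e^{2rt}\Big(\frac{2e^2c_0}\delta\Big)^{\Psi}\int_Z|p|.$$
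Here we used $(1+t/\ell)^{n-1}\le e^{rt}$, $r\ell=\Psi$, and $1/\ell\le r\le e^\Psi$.

Now apply Lemma 7 with $s=3r$. By (12), the product in that lemma is at most $\prod(7r/\operatorname{Re}\lambda)\le(7e)^\Psi$. Since $\|e^{-rt}\|_0\le1$, we obtain
$$\|p\|_0\le e^{(\alpha-3)\Psi}\int_Z|p|.$$

Let $P'$ be the projection of $P$ onto $\mathcal E_r$, with coordinates $p_i$. Minkowski's inequality gives $\big(\sum_i(\int_Z|p_i|)^2\big)^{1/2}\le\int_Z\|P'(t)\|\,dt$. Since $P'(t)\in H(r)$, hypothesis (H2) then gives
$$\|P'\|_0\le e^{(\alpha-2)\Psi}\int_Z\mathcal O_t(P'(t))\,dt\le e^{(\alpha-2)\Psi}\big(J+\ell^{1/2}d(r,0)\big).$$
To finish, use $\ell^{1/2}\le e^\Psi$, $\Psi\ge1$ and $\|P\|_0\le\|P'\|_0+d(r,0)$. ∎

**Proof of Theorem 1.**

*Choice of frequencies.* Let $R=R(|E|/(70\alpha))$. For $j\ge0$ put
$$r_j=e^jR,\qquad\Psi_j=\Psi(r_j),\qquad\ell_j=\Psi_j/r_j.$$
Summing a geometric series gives $\sum_{j:\,er_j\ge s}r_j^{-1}\le5\min(1/R,1/s)$. By Fubini's theorem,
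$$\sum_{j\ge0}\ell_j\le\frac{5W(R)}R\le\frac{|E|}{14\alpha}.\tag{13}$$
In particular, $\Psi_0\le5W(R)$. Also $\Psi_j\ge j+1$, by (12).

*Choice of times.* We use the idea of Riesz's rising sun lemma. The function $f(t)=|E\cap(0,t)|-\delta t$ is $1$-Lipschitz, with $f(0)=0$ and $f(T)=|E|/2$. Put
$$y_j=7\alpha\sum_{i>j}\ell_i,\qquad t_j=\max\{t\in[0,T]:f(t)\le y_j\}.$$
By (13), $y_j+\ell_j\le|E|/2$. Hence $f(t_j)=y_j$, $t_j+\ell_j\le T$, and $f(t_j+\ell_j)>f(t_j)$. Consequently,
$$|E\cap(t_j,t_j+\ell_j)|\ge\delta\ell_j,\qquad t_j-t_{j+1}\ge y_j-y_{j+1}=7\alpha\ell_{j+1}.$$

*Iteration.* Let $d_j=d(r_j,t_j)$. Lemmas 8 and 9 give
$$d_j\le\exp\Big(\Big(\log3-\frac{7\alpha}{2e}+\alpha\Big)\Psi_{j+1}\Big)(J+d_{j+1})+d_{j+1}.$$
Since $\alpha\ge9$, the coefficient of $\Psi_{j+1}$ is at most $-1$. Therefore
$$J+d_j\le(1+e^{-j-2})(J+d_{j+1}).$$
As $P$ is a finite sum, $d_j=0$ for large $j$. Thus $J+d_0\le J\prod_{j\ge0}(1+e^{-j-2})\le2J$. A last application of Lemma 9 gives
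$$\|P\|_T\le\|P\|_{t_0}\le2e^{5\alpha W(R)}J\le e^{6\alpha W(R)}J.\qquad∎$$

## 4. Biorthogonal families

Take $H_m=\psi_m\otimes U$ and $\mathcal O_t=\|\cdot\|_{L^q(D_t;U)}$. Let $f_i$ be the coordinates of $f$ in an orthonormal basis of $U$. Since $q\le2$, Minkowski's inequality gives $\big(\sum_i\|f_i\|_{L^q(D_t)}^2\big)^{1/2}\le\mathcal O_t(f)$. Hence (S) implies (H2).

**Proof of Theorem 2.**

*Positivity of $\rho_{m,k}$.* Translation preserves the hypotheses, so we may take $a=0$. Fix $m$ and $\lambda\in\Lambda_m$ of multiplicity $\nu$. Let $\Lambda'$ be $\Lambda_m$ with all copies of $\lambda$ removed.

By (H1) and (H3), $\sum_{\lambda'\in\Lambda'}1/\operatorname{Re}\lambda'<\infty$. So there is a Blaschke product $B$ in the right half-plane whose zeros are exactly $\overline{\Lambda'}$. The functions with Laplace transforms $B(z)(z+1)^{-i}$, $1\le i\le\nu$, are orthogonal to $\mathcal E(\Lambda')$. The jets of order $\nu-1$ of these transforms at $\bar\lambda$ span $\mathbb C^\nu$.

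It follows, coordinate by coordinate, that no nonzero $e^{-\lambda t}v(t)$ with $\deg v<\nu$ lies in the closure of $\mathcal E(\Lambda';U)$. The finitely many $f_{m,k}$ with exponent $\lambda$ are therefore linearly independent modulo that closure. This proves $\rho_{m,k}>0$.

*(a)* Let $P=\sum c_{n,l}F_{n,l}$ be a finite sum. By orthonormality and Theorem 1,
$$|c_{m,k}|\,\rho_{m,k}(\tau)\le\|P\|_\tau\le K(\tau,|E_\tau|)\,\|\mathbf 1_DP\|_{L^1(E_\tau;L^q(\Omega_1;U))}.$$
Thus $\mathbf 1_DP\mapsto c_{m,k}$ is a well-defined bounded functional on a subspace of $L^1(E_\tau;L^q(\Omega_1;U))$. Extend it by the Hahn–Banach theorem and represent it by duality. The representing function, multiplied by $\mathbf 1_D$, is the required $Q_{m,k}$.

*(b)* In (a) we may choose $\tau$ separately for each $(m,k)$. Put $\alpha_0=\log c_*$ and take
$$R=\max\big\{R(T/(70\alpha_0)),\ \operatorname{Re}\lambda_{m,k}\big\},\qquad\tau=70\alpha_0W(R)/R\le T.$$
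Then $K(\tau,\tau)\le e^{6\alpha_0W(R)}$ and $\tau\le\tau\operatorname{Re}\lambda_{m,k}\le70\alpha_0W(R)$. By (6),
$$\|Q_{m,k}\|_Y\le e^{76\alpha_0W(R)}/\rho_{m,k}(0),\qquad\|Q_{m,k}\|_{L^2}\le\tau^{1/2}\|Q_{m,k}\|_Y.$$
Since $W(R)\le W^\sharp(T/(70\alpha_0))+W(\operatorname{Re}\lambda_{m,k})$, the upper bound follows.

For the lower bound, let $g\in\operatorname{span}\{f_{m,l}:l\ne k\}$. Then
$$1=\int_D\langle(f_{m,k}-g)\psi_m,Q_{m,k}\rangle\le\|f_{m,k}-g\|_0\,\|Q_{m,k}\|_{L^2}.\qquad∎$$

**Proof of Corollary 3.** Take $D=E\times\omega$, $q=2$, and
$$\Lambda_m=\{1+\mu_m+\lambda_k\}_k,\qquad N(r)=1+\Phi(r)+\#\{k:1+\operatorname{Re}\lambda_k\le r\}.$$
Then (H1), (H3) and (S) hold. If $(Q_{m,k})$ is given by Theorem 2, then $(e^{-t}Q_{m,k})$ is biorthogonal to (1), and its norms are no larger.

Under (A2) and (A3) we have $N(r)\le Cr^\gamma$. We now use [6, Theorem 51], as restated in [1, Appendix A]. Under (A2), for every $\mu>0$, the family $(e^{-(\mu+\lambda_k)t}v_k)_k$ has a biorthogonal family in $L^2(0,1;U)$ with squared norms at most $Ce^{C(\mu+\lambda_k)^\theta}\mathsf m_k$, where $C$ does not depend on $\mu$. Hence
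$$\rho_{m,k}(0)^{-2}\le Ce^{C(1+\mu_m+\lambda_k)^\theta}\mathsf m_k.$$
Theorem 2(b) and (4) now give (3). If the data are real, take real parts. ∎

## 5. Minimal control times

We use the standard fact [19, Chapter 11] that null controllability at time $s$ with unrestricted controls is equivalent to
$$\|S(s)z\|\le C\|\mathcal CS(\cdot)z\|_{L^2(0,s)}\qquad(z\in\operatorname{dom}A).\tag{14}$$

**Proof of Theorem 4.** Let $X_{\rm fin}$ be the span of the generalized eigenvectors of all the $A_m$. It is dense in $X$, and each $S(t)$ maps it onto itself.

*(a)* We may assume $T=T_E$, since the control can be switched off afterwards. Fix $0<\tau<T-T_*$. The set $E'=(T-E)\cap(0,\tau)$ has positive measure.

For $z\in X_{\rm fin}$, the function $P(t)=e^{-ct}\mathcal CS(t)z$ belongs to $\mathcal E$. Apply (14) with $s=T-\tau$ to $S(\tau)z$. Then apply Theorem 1 on $E'$, with the seminorms $\|\cdot\|_{L^q(D_{T-t};U)}$. This gives
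$$\|S(T)z\|\le Ce^{cT}\|P\|_\tau\le C'\int_E\|\mathcal CS(T-t)z\|_{L^q(D_t;U)}\,dt.$$
By the Hahn–Banach theorem, there is $u\in Y$ with $\|u\|_Y\le C'\|y_0\|$ for which the right side of (7) vanishes on $X_{\rm fin}$. By density, $y(T)=0$.

*(b)* If $u$ is supported in $D$, then $\langle y(T),z\rangle=\langle y(T_E),S(T-T_E)z\rangle$. Since $S(T-T_E)$ has dense range, $y(T)=0$ implies $y(T_E)=0$. If this can be achieved for every $y_0$, then $T_E\ge T_*$. This argument does not use (S).

*(c)* By orthogonality, (14) holds if and only if it holds on every $X_m$ with a common constant. Its validity on one $X_m$ implies its validity for $(A_0,\mathcal C_0)$. Conversely, its validity for $(A_0,\mathcal C_0)$ implies it on every $X_m$ with the same constant, because $e^{-\mu_ms}\le e^{-\mu_mt}$ for $t\le s$. ∎

**Proof of Corollary 5.** Let $(\mu_m,\psi_m)$ be the Dirichlet eigenpairs of $\Omega_1$, and let
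$$A_m=\Sigma(\mu_m-\partial_x^2)+V^*.$$
Take $X=L^2$ for the first two controls and $X=H_0^1$ for the third. Admissibility follows from the usual energy and trace estimates.

*Completeness.* By Keldysh's theorem [11, Chapter V], a bounded perturbation of a positive self-adjoint operator with trace-class inverse has a complete system of generalized eigenvectors. This applies to $A_m$ in $L^2(0,\pi)^n$. Applying a resolvent gives completeness in $\operatorname{dom}A_m$, and hence in $H_0^1$.

*Counting.* Let $\sigma$ be the smallest diagonal entry of $\Sigma$. Let $Z$ be a $k$-dimensional invariant subspace of $A_m$, $k\ge1$, on which all eigenvalues have real part at most $r$. The $i$-th eigenvalue of $\Sigma(\mu_m-\partial_x^2)$ is at least $\sigma(\mu_m+i^2/n^2)$. Compute the trace in an $L^2$-orthonormal basis of $Z$ and use the min–max principle:
$$kr\ge\operatorname{Re}\operatorname{tr}(A_m|_Z)\ge\sigma\sum_{i=1}^k\Big(\mu_m+\frac{i^2}{n^2}\Big)-k\|V\|_\infty.$$
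Thus $\sigma(\mu_m+k^2/(3n^2))\le r+\|V\|_\infty$. Take $c=1+\|V\|_\infty$. Then $\Lambda_m\subset\{\operatorname{Re}z\ge1\}$ and $\#\Lambda_m(r)\le C\sqrt r$. Moreover, $\Lambda_m(r)\ne\emptyset$ implies $\mu_m\le r/\sigma$.

*The spectral inequality.* By [3, Theorems 3 and 5], if $B$ is a ball of radius at most $1$ with $4B\subset\Omega_1$, and $\eta>0$, then
$$\|f\|_{L^2(\Omega_1)}\le Ce^{C\sqrt r}\|f\|_{L^1(\omega)}$$
for all $f\in\operatorname{span}\{\psi_m:\mu_m\le r\}$ and all measurable $\omega\subset B$ with $|\omega|\ge\eta$. Here $C=C(\Omega_1,B,\eta)$.

Suppose $T_*<T'<T_D$. By a countable covering and Fubini's theorem, there are $B$ and $\eta$ for which
$$E=\{t>T':|D_t\cap B|\ge\eta\}$$
has positive measure. Theorem 4(a) applies to $D\cap(E\times\Omega_1)$, with $q=1$ and $N(r)=C\sqrt r$. The negative assertion follows from the proof of Theorem 4(b).

*The case $\Sigma=I$.* For the first two controls this is Theorem 4(c). For boundary control, the norm of $X_m$ is $(\mu_m\|z\|^2+\|z'\|^2)^{1/2}$, which lies between $\|z'\|$ and $(1+\mu_m)^{1/2}\|z'\|$. The same proof works after an arbitrarily small extra time $\varepsilon$, since $(1+\mu_m)^{1/2}e^{-\varepsilon\mu_m}$ is bounded. ∎

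**A non-cylindrical example.** The first two assertions of Corollary 5 also hold for the Dirichlet heat equation in the unit disc, controlled by a source on an interior concentric circle. Here $\psi_m(x')=e^{imx'}$ and $\Lambda_m=\{j_{|m|,k}^2\}_k$, where the Bessel zeros satisfy $j_{|m|,k}\ge\max(|m|,k)$. So (H1) holds with $N(r)=C\sqrt r$. On slices of measure at least $\eta$, condition (S) with $q=1$ follows from (9) and Chebyshev's inequality. Thus every subset of the circle of positive length has the same minimal time as the whole circle.

## 6. Proof of Theorem 6

We use Blaschke's theorem: a bounded holomorphic function on $\{\operatorname{Re}w>0\}$ that vanishes at distinct real points $w_k\ge1$ with $\sum1/w_k=\infty$ is identically zero.

**(a)** Suppose a biorthogonal family exists. The bounded holomorphic function
$$w\mapsto\int_0^Te^{-(w+\mu_1)t}\langle\psi_1,Q_{1,1}(t)\rangle\,dt$$
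vanishes at $\lambda_k$ for all $k\ge2$, but not at $\lambda_1$. This contradicts Blaschke's theorem.

**(b)** *The exponents.* Put $M(r)=\lfloor\min(r,\Phi(r)/5)\rfloor$. Then $\int_1^\infty M(r)r^{-2}dr=\infty$. This is clear if $\Phi(r)\le5r$ for all large $r$. Otherwise $M(R)\ge R-1$ for arbitrarily large $R$, so the tails of the integral do not tend to zero.

For $j\ge1$ let $\nu_j=M(4^j)-M(4^{j-1})$. Let $(\mu_m)$ enumerate, in increasing order, the union of the blocks
$$\{4^j(1+i/\nu_j):0\le i<\nu_j\}.$$
The blocks meeting $[1,r]$ contain at most $M(r)\le r$ points in total, so (A1) holds. The divergence of the integral gives $\sum M(4^j)4^{-j}=\infty$. Hence $\sum\nu_j4^{-j}=\infty$ and $\sum1/\mu_m=\infty$.

For $1\le m\le n$ define
$$B_{n,m}(w)=\prod_{k\le n,\ k\ne m}\frac{w-\mu_k}{w+\mu_k}.$$
Suppose that $\mu_n$ ends a block, and evaluate at $w=\mu_m$. Each factor from a different block has modulus at least $1/3$. If $\mu_m$ has position $i$ in a block of size $\nu$, the factors from its own block have a product of modulus at least
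$$\frac{i!\,(\nu-1-i)!}{(4\nu)^{\nu-1}}\ge\frac{(\nu-1)!}{(8\nu)^{\nu-1}}\ge(8e)^{-(\nu-1)}.$$
Therefore
$$|B_{n,m}(\mu_m)|\ge(8e)^{-n}.\tag{15}$$

*The orthonormal system.* Let $(\chi_{n,m})_{1\le m\le n}$ be orthonormal in $L^2(\omega)$, and put
$$v(w)=\sum_{1\le m\le n}2^{-n}B_{n,m}(w)\chi_{n,m}.$$
This function is holomorphic for $\operatorname{Re}w>0$, and $\|v(w)\|^2\le\sum n4^{-n}<1$.

Define a contraction $\mathcal V:\ell^2\to L^2(\omega)$ by $\mathcal Ve_m=2^{-m}v(\mu_m)$. Identify $\ell^2$ isometrically with $L^2(\frac12,1)$. Set $\psi_m=\mathcal Ve_m$ on $\omega$ and $\psi_m=(I-\mathcal V^*\mathcal V)^{1/2}e_m$ on $(\frac12,1)$. The $\psi_m$ are orthonormal.

*The spectral inequality.* Given $r$, let $n\le\Phi(r)/5$ be the total size of the blocks meeting $[1,r]$. If $\xi\in\ell^2$ is supported in $\{1,\dots,n\}$, the coefficient of $\chi_{n,m}$ in $\mathcal V\xi$ is $2^{-n-m}B_{n,m}(\mu_m)\xi_m$. By (15),
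$$\|\mathcal V\xi\|\ge(32e)^{-n}\|\xi\|\ge e^{-\Phi(r)}\|\xi\|.$$
This proves (2).

*Non-existence.* Suppose that $Q\in L^2((0,T)\times\omega)$ is orthogonal to $e^{-\mu_mt}\psi_m$ for all $m\ge2$. The bounded holomorphic function
$$w\mapsto\int_0^Te^{-wt}\langle v(w),Q(t)\rangle\,dt$$
vanishes at these $\mu_m$, and hence identically. So $Q$ is also orthogonal to $e^{-\mu_1t}\psi_1$.

**(c)** This is a logarithmic counterpart of Koenig's negative result for the half-Laplacian [13]. Put $\phi(w)=w/\log(e+w)$, which is increasing on $(0,\infty)$. Since $\#\{m:\mu_m\le r\}\le\phi(r)$, inequality (2) follows from (9).

Suppose that $(Q_m)$ is a biorthogonal family, and put
$$G(w)=\int_0^T\!\!\int_0^ae^{-wt}\sin(\phi(w)x')\,\overline{Q_1(t,x')}\,dx'\,dt.$$
The function $G$ is holomorphic near $\{\operatorname{Re}w\ge0\}$ and satisfies $G(\mu_m)=\delta_{m1}$. In that half-plane,
$$\log|G(w)|\le C+a|w|/\log|w|\qquad(|w|\ge2).$$
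Carleman's formula [18, §3.7] gives, as $R\to\infty$,
$$\sum_{m\ge2,\ \mu_m<R}\Big(\frac1{\mu_m}-\frac{\mu_m}{R^2}\Big)\le\frac1{\pi R}\int_{-\pi/2}^{\pi/2}\log^+|G(Re^{is})|\,ds+\frac1{2\pi}\int_2^R\frac{\log^+|G(iy)G(-iy)|}{y^2}\,dy+O(1).$$
The right side is at most $\frac a\pi\log\log R+O(1)$. Since $\mu_m\sim m\log m$, the left side equals $(1+o(1))\log\log R$. This contradicts $a<\pi$.

**(d)** The upper bound is Theorem 1. For the lower bound we use a test function of the kind introduced by Güichal [12]. Let $g\in\mathcal E(\Lambda)$ be the convolution of the probability densities $\lambda_ke^{-\lambda_kt}$ on $(0,\infty)$, for $1\le k\le n$. Then $g\ge0$ and $\hat g(R)=\prod_{k\le n}(1+R/\lambda_k)^{-1}$. Hence
$$\int_0^Tg\le e^{RT}\prod_{k\le n}\Big(1+\frac R{\lambda_k}\Big)^{-1}.$$
Restricting the first convolution variable to $(T,\infty)$ gives
$$\|g\|_T\ge\int_T^\infty e^{-t}g(t)\,dt\ge e^{-2T}\prod_{k\le n}\Big(1+\frac1{\lambda_k}\Big)^{-1}\ge e^{-C_\Lambda}.$$
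Moreover,
$$\sum_k\log\Big(1+\frac R{\lambda_k}\Big)=\int_1^\infty\frac{R\,N(r)}{r(r+R)}\,dr\ge\frac{W(R)}2.$$
Letting $n\to\infty$, we obtain $\log K_{\rm opt}(T)\ge\frac12W(R)-RT-C_\Lambda$.

Take $R=R(4T)$. Since $4T\le1\le W(1)$, continuity gives $W(R)=4TR$. The lower bound follows. ∎
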